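\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short proof of Kenyon's theorem on square tilings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenyon proved that a rectangle with relatively prime sides $p<q$ can be
tiled by at most $q/p+C\log p$ squares of integer size, and never by fewer
than $\max\{q/p,\log_2q\}$ squares. We give a short, self-contained proof.
Two cuts and $O(\log p)$ greedy steps leave three rectangles of size
$O(p^{1/4})$, and induction does the rest.
\end{abstract}

\section{Introduction}
You are sewing a blanket, $p$ inches by $q$, out of square patches.
A patch may be any whole number of inches across, and a large one is no
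more trouble than a small one. How few patches can you get away with?

Kenyon \cite{Ken} found the answer up to a constant factor.
(Throughout, $\log$ means $\log_2$.)

\begin{thm}[Kenyon]\label{main}
There is an absolute constant $C$ with the following property.
Let $p<q$ be relatively prime positive integers. Every tiling of a
rectangle with sides $p,q$ by squares has at least $\max\{q/p,\log q\}$
tiles, and some tiling by squares of integer size has at most
$q/p+C\log p$ tiles.
\end{thm}

\noindent{\bf Remark.} The lower bound allows squares of any real size,
and the upper bound will be proved for all integers $1\le p\le q$.
Increasing $C$ makes the upper bound strict for $p\ge2$. For $p=1$ the
minimum is exactly $q$.
\medskip

The difficult half is the upper bound, and the closest earlier argument
that we know is Kenyon's own. Our geometric moves are his: cut the
rectangle in two, tile both pieces greedily down to size about $\sqrt p$,
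let the remainders form an L-shaped region (an {\bf ell}), and cut the ell
in three. To locate the cuts he uses Hall's theorem on sums of continued
fractions \cite{Hall}, estimates for Farey intervals, and a projection
theorem for products of three thick Cantor sets. Since his ells give rise
to further ells indefinitely, he also needs an algorithm, with a dozen
cases, to keep their proportions bounded.

Two changes remove all of these ingredients. First, we locate both cuts by
one lemma, which rests on the fact that three points divide an interval
into at most four parts. This is Lemma \ref{avoid}, a finite form of a
theorem of Cassels \cite{Cas}; its proof is the classical nested interval
argument, as in Davenport \cite{Dav} and Schmidt \cite{Sch}. Second, we
start afresh after two cuts, so that the induction concerns rectangles
alone. What is left at that point is three rectangles whose sides have a
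quarter as many digits as $p$, and $3/4<1$.

The lower bound goes back to the electrical theory of square tilings
\cite{BSST,Con}. We include a proof for completeness. It is the usual
determinant argument, written with interval matrices as in Perrier's
recent treatment \cite{Per}.

In related work, Walters \cite{Wal} gave polylogarithmic bounds for boxes
in higher dimensions. Chan, Kontorovich and Pak \cite{CKP} used a theorem
of Bourgain to build small simple planar graphs with a prescribed
effective resistance, a problem with no integrality condition.

\section{The greedy algorithm}
A $w\times h$ rectangle has width $w$ and height $h$. Its {\bf aspect
ratio} is the longer side divided by the shorter.

A {\bf greedy step} on a rectangle with sides $0<x\le y$ lays a square of
side $x$ across one end. It covers the fraction $x/y$ of the area and
leaves a {\bf remainder} with sides $x$ and $y-x$. Integer sides thus give
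integer squares and integer remainders. Since either end may be used, we
can arrange that any chosen corner of the original rectangle is a corner
of all the successive remainders.

A step is inefficient when $x/y$ is small. The next lemma shows that this
requires a good rational approximation to the original ratio of sides.

\begin{lemma}\label{euclid}
Suppose that zero or more greedy steps reduce a rectangle with sides $w,h$
to one with sides $0\le x\le y$. Then either $x=h$, or $x=|jw-lh|$ for
some integers $j,l$ with $1\le j\le h/y$.
\end{lemma}

\pf Let $a,b$ be the sides of the remainder parallel to $w,h$
respectively. Undoing a step adds one side to the other, so
$$w=\alpha a+\beta b,\qquad h=\gamma a+\delta b$$
for nonnegative integers with $\alpha\delta-\beta\gamma=1$. Hence
$\delta\ge1$, and
$$a=\delta w-\beta h,\qquad b=\alpha h-\gamma w.$$
If $(x,y)=(a,b)$, take $j=\delta\le h/b$. If $(x,y)=(b,a)$, take
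$j=\gamma\le h/a$, unless $\gamma=0$, in which case $\delta=1$ and $x=h$.
\eop

\section{The lower bound.}
Let a $q\times p$ rectangle be tiled by $N$ squares, with sides
$s=(s_1,\ldots,s_N)^T$. No tile has area more than $p^2$, so $N\ge q/p$.

Extend the horizontal sides of all the tiles. This divides the rectangle
into $m$ strips, whose heights from the bottom up we call
$z=(z_1,\ldots,z_m)^T$. Let $M$ be the $N\times m$ matrix with $M_{ik}=1$
if tile $i$ crosses strip $k$, and $M_{ik}=0$ otherwise. Writing $\one$
for the all-ones vector, we have
$$Mz=s,\qquad M^Ts=q\one,\qquad \one^Tz=p.$$
Every strip is the lowest strip of some tile, so $M$ has rank $m$, and
$D=\det(M^TM)$ is a positive integer. By Cramer's rule applied to
$M^TMz=q\one$, the entries of $Dz$ are integer multiples of $q$. So is
their sum $Dp$. As $p$ and $q$ are relatively prime, $q$ divides $D$.

Every $m\times m$ minor of $M$ is $0$ or $\pm1$. Indeed, the ones in each
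row are consecutive. After we subtract from each column but the last its
right-hand neighbor, each row has at most one $1$, at most one $-1$, and
zeros elsewhere. Any square matrix of this kind has determinant $0$ or
$\pm1$: either all its row sums vanish, or we can expand along a row with
a single nonzero entry and use induction.

By the Cauchy--Binet formula, $D$ is the sum of the squares of these
minors. Therefore $q\le D\le\binom Nm\le2^N$, as required.

\section{The upper bound.}
Sliding a cut changes one side of each adjoining rectangle and leaves the
other side fixed. The following proposition finds a position that suits
three rectangles at once. It is proved in Section \ref{proof}.

\begin{prop}\label{cut}
Let $K\ge1$ and $n\ge256K^2$ be real numbers, and let $I$ be a closed
interval of length $n$. Consider at most three rectangles $R_i(t)$ with
sides $h_i$ and $|t-c_i|$, where $h_i,c_i$ are integers. Suppose that all
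these sides lie in $[n,Kn]$ for every $t\in I$. Then there is an integer
$t\in I$ such that each $R_i(t)$ is reduced, by at most $256K\log(Kn)$
greedy steps, to a rectangle with both sides in
$[\sqrt n/16,\ 32K\sqrt n\,]$.
\end{prop}

We show by induction on $p$ that, for all integers $q\ge p\ge1$, a
$q\times p$ rectangle can be tiled by at most $q/p+C\log p$ integer
squares. We will choose a large absolute constant $p_0$, and then $C$.
The constants implied by $O(\cdot)$ depend on neither.

If $p<p_0$, use $\lfloor q/p\rfloor$ squares of side $p$ and at most
$p(p-1)$ unit squares. This is good enough provided that $C\ge p_0^2$.

Now let $p\ge p_0$. Lay $\lfloor q/p\rfloor-1$ squares of side $p$,
leaving a $w\times p$ rectangle with $p\le w<2p$. We make the two cuts
shown in Figure \ref{cuts}.

\begin{figure}[htbp]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(128,46)(0,-6)
\put(4,0){\framebox(56,38){}}
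\put(22,0){\line(0,1){9}}
\put(22,9){\line(1,0){8}}
\put(36,0){\line(0,1){6}}
\put(30,6){\line(1,0){6}}
\put(1,19){\makebox(0,0){$p$}}
\put(17,-3){\makebox(0,0){$t$}}
\put(45,-3){\makebox(0,0){$w-t$}}
\put(80,0){\line(1,0){42}}
\put(80,0){\line(0,1){27}}
\put(80,27){\line(1,0){24}}
\put(104,9){\line(0,1){18}}
\put(104,18){\line(1,0){18}}
\put(122,0){\line(0,1){18}}
\put(92,18){\makebox(0,0){$R_1$}}
\put(113,13.5){\makebox(0,0){$R_2$}}
\put(101,4.5){\makebox(0,0){$R_3$}}
\put(92,30){\makebox(0,0){$a_1$}}
\put(113,21){\makebox(0,0){$a_2$}}
\put(125,4.5){\makebox(0,0){$u$}}
\linethickness{1.5pt}
\put(30,0){\line(0,1){38}}
\put(80,9){\line(1,0){42}}
\end{picture}
\caption{\label{cuts}Left: the first cut, with the untiled ell at its
foot. Right: the ell, enlarged, and the second cut.}
\end{figure}

\medskip
\noindent{\bf The first cut.} Put $n=w/3$. A vertical cut at distance
$t\in[n,2n]$ from the left side gives rectangles $t\times p$ and
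$(w-t)\times p$, with all sides in $[n,3n]$. Choose $t$ by Proposition
\ref{cut} with $K=3$. After $O(\log p)$ greedy steps we have integer
remainders $a_1\times b_1$ and $a_2\times b_2$ with sides in
$[\sqrt n/16,\,96\sqrt n\,]$. In both pieces, keep the foot of the cut as
a corner of the remainder. The two remainders then stand next to each
other on the bottom edge.

\medskip
\noindent{\bf The second cut.} Put $n'=\sqrt n/48$, so that
$a_i,b_i\in[3n',4608n']$. A horizontal cut at height $u\in[n',2n']$ lets
us divide the untiled region into the three rectangles
$$R_1=a_1\times(b_1-u),\qquad R_2=a_2\times(b_2-u),\qquad
R_3=(a_1+a_2)\times u,$$
with all sides in $[n',10^4n']$. Choose $u$ by Proposition \ref{cut}, with
$n'$ in place of $n$, with $K=10^4$, and with
$(h_i,c_i)=(a_1,b_1),\,(a_2,b_2),\,(a_1+a_2,0)$. After $O(\log p)$ more
greedy steps we are left with three integer rectangles, each with aspect
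ratio at most $512\cdot10^4$ and sides $O(\sqrt{n'})=O(p^{1/4})$.

\medskip
\noindent{\bf The count.} Fix $p_0\ge2$ so large that, for $p\ge p_0$,
both $n$ and $n'$ are at least $256\cdot10^8$ (which justifies both uses
of the proposition) and the three final rectangles have sides at most
$p^{0.3}$. By induction each of them can be tiled by at most
$512\cdot10^4+0.3\,C\log p$ integer squares. The total number of squares
is therefore at most
$$\frac qp+A\log p+0.9\,C\log p,$$
where $A$ is an absolute constant independent of $C$. Taking
$C=\max\{p_0^2,10A\}$ completes the induction, and proves
Theorem \ref{main}.\eop

\section{Proof of Proposition \protect\ref{cut}}\label{proof}
We first choose $t$ so as to rule out the good approximations in
Lemma \ref{euclid}.

\begin{lemma}\label{avoid}
Under the hypotheses of Proposition \ref{cut}, there is an integer
$t\in I$ such that
$$|j(t-c_i)-lh_i|\ge\frac{n}{256j}$$
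for every $i$ and all integers $j,l$ with $1\le j\le\sqrt n/16$.
\end{lemma}

\pf Call the points $c_i+lh_i/j$ with $1\le j\le4^m$ {\bf bad at level
$m$}. We construct closed intervals $I=I_0\supset I_1\supset\cdots$, of
lengths $|I_m|=n/16^m$, such that $I_{m+1}$ is at distance at least
$|I_{m+1}|$ from every point that is bad at level $m$.

Suppose $I_m$ is given. Distinct fractions with denominators at most $4^m$
differ by at least $16^{-m}$. So, for fixed $i$, distinct bad points of
level $m$ differ by at least $h_i/16^m\ge|I_m|$. The interior of $I_m$
therefore contains at most one of them for each $i$, and at most three in
all. Hence $I_m$ contains an open interval of length $|I_m|/4$ that is
free of them. Its closed middle quarter serves as $I_{m+1}$.

Let $t$ be an integer in the last of the intervals that has length at
least $1$. Given $1\le j\le\sqrt n/16$, choose $m\ge0$ with
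$j\le4^m<4j$. Then $|I_{m+1}|>n/(256j^2)\ge1$, so $t\in I_{m+1}$, and
$$|t-c_i-lh_i/j|\ge|I_{m+1}|>\frac n{256j^2}.$$
Multiplying by $j$ gives the lemma.\eop

Take this $t$, fix $i$, and put $w=|t-c_i|$, $h=h_i$ and $B=16K\sqrt n$.
Note that $B\le n$. We claim that every greedy remainder of $R_i(t)$,
including $R_i(t)$ itself, whose sides $0\le x\le y$ have $y\ge B$,
satisfies
\begin{equation}\label{fat}
x\ge\frac{y}{256K}.
\end{equation}
If $x=h$ this holds because $h\ge n\ge y/K$. Otherwise Lemma \ref{euclid}
gives $x=|jw-lh|$ with $1\le j\le h/y\le Kn/B=\sqrt n/16$, and then
Lemma \ref{avoid} gives
$$x\ge\frac n{256j}\ge\frac{ny}{256h}\ge\frac y{256K}.$$

Now take greedy steps for as long as the longer side exceeds $2B$. The
longer side is at least $n\ge B$ at the start, and a step at worst halves
it, since $\max\{x,y-x\}\ge y/2$. So it never falls below $B$, and
(\ref{fat}) holds at every stage, including the last. The final rectangle
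thus has $B\le y\le2B$ and $x\ge\sqrt n/16$, so its sides lie in the
required interval.

By (\ref{fat}), each step multiplies the untiled area by at most
$1-1/(256K)\le2^{-1/(256K)}$. The area starts at no more than $(Kn)^2$
and ends at no less than $B\sqrt n/16=Kn$. So there are at most
$256K\log(Kn)$ steps.\eop

\section{Problems}
The argument leaves two natural questions unanswered.

\medskip
\noindent{\bf Problem 1.} {\it Is there an equally short construction
with a small constant $C$?}
\medskip

Our constant is effective but enormous. The best constants were already
asked for in \cite{Ken}.

\medskip
\noindent{\bf Problem 2.} {\it Is one cut enough? That is, for
$2\le p\le q<2p$, is there always an integer $0<t<q$ such that the greedy
algorithm tiles both $t\times p$ and $(q-t)\times p$ in $O(\log p)$
steps?}
\medskip

Lemma \ref{avoid} loses control of the remainders once they have size
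about $\sqrt p$, because the nested intervals then become too short to be
sure of containing an integer.

\end{document}
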